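# Characteristic numbers of hypersurfaces of large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the smooth hypersurfaces of large degree in a projective manifold that touch the maximal number of general linear sections. We show that Bézout's theorem gives the right exponential order exactly when the polarizations are semistable in the sense of Donaldson's $J$-equation and its inverse Hessian analogues. In particular, it gives the right order for all characteristic numbers of hypersurfaces in $\mathbb P^n$.

## Introduction

Let $X\subset\mathbb P^r$ be a smooth complex projective variety of dimension $n\ge2$. Put $M=\mathcal O_X(1)$, let $L$ be ample, and let $\mathbf P=|dL|$, with $d$ large. Its dimension is $N\sim L^nd^n/n!$.

A *$k$-section* is the intersection $Y$ of $X$ with a general linear space of codimension $n-k$. A hypersurface $Z\in\mathbf P$ *touches* $Y$ if $Z\cap Y$ is singular (nonempty, if $k=0$). This condition defines a hypersurface in $\mathbf P$ of degree
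$$D_k=\int_Yc_k\big(J^1(dL)|_Y\big)=(k+1)(L^kM^{n-k})\,d^k+O(d^{k-1}),$$
where the jets are taken along $Y$.

For $a_0+\dots+a_{n-1}=N$, the *characteristic number* $\nu(a_0,\dots,a_{n-1})$ counts the smooth $Z$ that touch $a_k$ general $k$-sections for each $k$. Write $\nu_k$ for it when $a_k=N$. Bézout's theorem gives $\nu\le\prod D_k^{a_k}$. Equality fails in general, because every nonreduced hypersurface satisfies every tangency condition.

**Theorem.** *Let $1\le k\le n-1$. Then*
$$\lim_{d\to\infty}\nu_k^{1/N}/D_k=1$$
*if and only if every subvariety $V\subset X$ of codimension $p$, $1\le p\le k$, satisfies*
$$\binom kp\frac{L^{k-p}M^{n-k}\cdot V}{L^kM^{n-k}}\ \le\ \binom np\frac{L^{n-p}\cdot V}{L^n}.\tag{$*$}$$
*If $(*)$ fails for some $V$, the upper limit is less than $1$.*

**Corollary.** *Suppose that $L$ is proportional to $M$, or that $X$ is homogeneous. Given $\varepsilon>0$, for all large $d$ and all $a_0,\dots,a_{n-1}$ we have*
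$$(1-\varepsilon)^{N-a_0}\prod D_k^{a_k}\ \le\ \nu(a_0,\dots,a_{n-1})\ \le\ \prod D_k^{a_k}.$$
*This applies to hypersurfaces of degree $d$ in $\mathbb P^n$, where $D_k=(k+1)(d-1)^k$.*

For $k=n-1$, condition $(*)$ is the nonstrict form of the Lejmi–Székelyhidi criterion [LS] for Donaldson's $J$-equation [D]. For general $k$ it plays the same role for the equation $\omega^k\wedge\theta^{n-k}=\mathrm{const}\cdot\omega^n$. These criteria were established by G. Chen [C], Datar–Pingali [DP] and Song [S]. The theorem gives them an enumerative meaning.

Schubert's remedy for the failure of Bézout's theorem is to complete the family of hypersurfaces and study its boundary; see [K2]. For quadrics, Vainsencher [V] showed that the tangent flags extend to a flat family over the completion. In higher degree, exact answers are known for plane cubics [A1], [KS] and plane quartics [Va]. For point and line conditions they are also known for cubic and quartic hypersurfaces, and have been announced for plane quintics [BDFK], [Kr]. For plane curves of arbitrary degree, Aluffi's formulas [A2] reach $2d$ tangent lines, out of about $d^2/2$. I know of no published estimate of the correct exponential order.

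We also complete the family in a Hilbert scheme, but we never describe the boundary. Instead we construct solutions. We first solve a model problem for polynomials of bounded degree, then glue copies of it at the points of a fine lattice in $X$. This bounds $\nu_k$ from below by a relative entropy of Kähler forms (4.1), which the theorem of Datar and Pingali lets us make small. The converse comes from a torus action on $\mathbf P$.

The model problem uses Viro's degeneration in the form given in [GKZ], in the spirit of floor decompositions [BBM]. Implanting local models by peak sections is a familiar technique (cf. [GW]), and interpolation with the Weierstrass $\sigma$-function goes back to [SW]. The expansion (5) below is the slope computation of [RT] and [LS].

## 1. The conormal variety of a hypersurface

Throughout, $q=n-k$. In this section $c,C$ denote positive constants depending only on $X,L,M$.

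Let $\mathbb F\subset\mathbb P^r\times\check{\mathbb P}^r$ be the incidence variety, with hyperplane classes $h,\check h$. It is homogeneous under $G=\mathrm{PGL}_{r+1}$. A smooth variety $\Gamma\subsetneq\mathbb P^r$ has a conormal variety $\widetilde\Gamma\subset\mathbb F$ of dimension $r-1$.

The smooth members of $\mathbf P$ form an open set $\mathbf P^\circ$, and $Z\mapsto\widetilde Z$ maps it to $\mathrm{Hilb}(\mathbb F)$. Let $W\supset\mathbf P^\circ$ be a desingularization of the closure of the graph in $\mathbf P\times\mathrm{Hilb}(\mathbb F)$. Let $\mathcal Z\subset W\times\mathbb F$ be the resulting flat family.

Write $\alpha$ for the pullback to $W$ of the hyperplane class of $\mathbf P$, and put
$$\beta_\Gamma=\mathrm{pr}_{W*}\big(\mathcal Z\cdot[\widetilde\Gamma]\big).$$
Let $\Lambda_j$ be a linear space of codimension $j$, and put $\beta_k=\beta_{\Lambda_{n-k}}$. This class vanishes for $k<0$.

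Kleiman's transversality theorem [K1], applied to the fibre powers of $\mathcal Z$ over $W$, gives the following (cf. [FKM]).

(a) Take general $g_i\in G$ and a general linear space $A\subset\mathbf P$ of dimension $b$. The tuples $(w,z_1,\dots,z_b)$ with $w$ over $A$ and $z_i\in\mathcal Z_w\cap g_i\widetilde\Gamma_i$ form a finite reduced scheme of degree $\beta_{\Gamma_1}\cdots\beta_{\Gamma_b}\alpha^{N-b}$. It lies over any dense open subset of $\mathbf P^\circ$ chosen in advance.

(b) Each $\beta_\Gamma$ is nef. A product of $N-1$ classes of the form $\alpha$ or $\beta_\Gamma$ is represented by an effective sum of curves meeting $\mathbf P^\circ$.

For large $d$, a general hypersurface touching a $k$-section does so at only one point. Hence $\nu(a_0,\dots,a_{n-1})=\prod\beta_k^{a_k}$.

Write $\xi\succeq\xi'$ if $(\xi-\xi')\cdot T\ge0$ for every irreducible curve $T\subset W$ meeting $\mathbf P^\circ$. By (b), such inequalities may be multiplied by products of the classes above. On these curves $\beta_0$ agrees with $D_0\alpha$.

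**1.1 Lemma.** *For $1\le k\le n-1$ we have $\beta_k\succeq cd\,\beta_{k-1}$. Consequently $\beta_k\succeq cD_k\alpha$.*

**Proof.** In $\mathbb F$ we have $h^j\check h^{r-j}=[\widetilde\Lambda_j]+[\widetilde\Lambda_{j+1}]$. For smooth $Z$, put
$$\delta_j=\widetilde Z\cdot h^{n-1-j}\check h^{r-n+j}=\int_Zc_j\big(J^1(M|_Z)\big)M^{n-1-j}\sim(L^{j+1}M^{n-1-j})\,d^{j+1}.$$

Pull $\mathcal Z$ back to the normalization of $T$. We obtain an irreducible variety of dimension $r$, with fibre class $\Phi$. By the Hodge index theorem, the form
$$(\xi,\xi')=\xi\,\xi'\,h^{n-1-k}\check h^{r-n+k-1}$$
on its divisor classes has at most one positive eigenvalue. We have $(\Phi,\Phi)=0$, $(h,\Phi)=\delta_{k-1}>0$ and $(\check h,\Phi)=\delta_k$. So $\delta_kh-\delta_{k-1}\check h$ is orthogonal to $\Phi$, and its square is nonpositive.

Since $(\check h,\check h)\ge0$, we get $(h,\check h)\ge(\delta_k/2\delta_{k-1})(h,h)$. That is,
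$$(\beta_k+\beta_{k-1})\cdot T\ \ge\ \frac{\delta_k}{2\delta_{k-1}}\,(\beta_{k-1}+\beta_{k-2})\cdot T.$$
The lemma follows for large $d$, as $\beta_{k-2}$ is nef. $\square$

**1.2 Lemma.** *Let $\Gamma\subset\mathbb P^r$ be a smooth complete intersection of $q$ hypersurfaces of degree $m\le d$. For $0\le b\le N$,*
$$\nu_k\ \ge\ (cD_k)^{N-b}\,\big(m^q(1+Cm/d)\big)^{-b}\ \beta_\Gamma^b\,\alpha^{N-b}.$$

**Proof.** The coefficients of $[\widetilde\Gamma]$ in the basis $[\widetilde\Lambda_j]$ are the polar degrees of $\Gamma$. This gives the contact formula of [FKM],
$$\beta_\Gamma=m^q\sum_{j=0}^k\binom{q+j-1}{j}(m-1)^j\beta_{k-j}.$$
By (1.1), $m^q(1+Cm/d)\beta_k\succeq\beta_\Gamma$. Now replace the factors of $\beta_k^N$ one at a time. $\square$

Let $\Gamma_1,\dots,\Gamma_b$ be complete intersections of this type, possibly singular. Let $A$ be an affine chart of a $b$-dimensional linear subspace of $\mathbf P$. Write $g_i=(g_{i1},\dots,g_{iq})$ for local equations of $\Gamma_i\cap X$ in $X$. Tangency is expressed by the square system
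$$g_i(p_i)=0,\qquad f(p_i)=0,\qquad df(p_i)=\sum_t\lambda_{it}\,dg_{it}(p_i)\qquad(i=1,\dots,b)\tag{1}$$
in the unknowns $f\in A$, $p_i\in X$ and $\lambda_i\in\mathbb C^q$.

Call a solution *regular* if the Jacobian is invertible and, for each $i$, the $dg_{it}(p_i)$ are independent and $df(p_i)\ne0$. This notion does not depend on coordinates or frames.

**1.3 Lemma.** *The number of regular solutions of (1) is at most $\beta_\Gamma^b\alpha^{N-b}$.*

**Proof.** Regular solutions persist under small perturbations, so we may assume the $\Gamma_i$ smooth. Let $A$ move, and move each $\Gamma_i$ by $G$. Consider the variety of all these data together with a solution whose hypersurface is smooth at the $p_i$.

Since $\mathbb F$ is homogeneous, this variety is smooth over $\mathbf P$ near a regular solution. So its points over $\mathbf P^\circ$ are dense there. It is also étale there over the space of data. Hence, for general nearby data, all our solutions lie over $\mathbf P^\circ$ and are counted in (a). $\square$

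## 2. Polynomials on a cube

Fix $w\ge3$. Let $U$ be the space of polynomials in $\zeta_1,\dots,\zeta_n$ of degree at most $w$ in each variable. Put
$$l=(w+1)^q-1,\qquad K=(w-1)^k,\qquad b=lK,\qquad B=\big((k+1)!\big)^b\,\frac{b!}{(l!)^K}.$$
The multinomial coefficient lies between $K^b/(b+1)^K$ and $K^b$. Hence
$$b\sim w^n,\qquad B^{1/b}\sim(k+1)!\,w^k\qquad(w\to\infty).\tag{2}$$

For a $k$-element set $I\subset\{1,\dots,n\}$, a *plane of type $I$* is a subspace $\{\zeta_j=c_j,\ j\notin I\}$ of $\mathbb C^n$. We consider (1) on $\mathbb C^n$, with $A$ a $b$-dimensional affine subspace of $U$.

**2.1 Lemma.** *For general $A$ and general planes $\Pi_1,\dots,\Pi_b$ of any prescribed types, the system (1) has at least $B$ regular solutions.*

**Proof.** Let $\Delta$ be the discriminant of polynomials in $k$ variables of degree at most $w$ in each. It is irreducible, and a general zero of it has exactly one singular point, a node in $\mathbb C^k$.

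The forms $f\mapsto\Delta(f|_\Pi)$, with $\Pi$ of type $I$, span a linear system on $\mathbb P(U)$. Resolve all these systems on one variety. Let $\gamma_I$ be the resulting base point free classes, and $\alpha$ the hyperplane class. We claim that the number of regular solutions is
$$\gamma_{I_1}\cdots\gamma_{I_b}\,\alpha^{\dim U-1-b}.\tag{3}$$

A general $\Pi$ gives a divisor missing any given point of the resolution. So the intersection is finite and lies over any prescribed dense open set $\Omega\subset\mathbb P(U)$. The triples $(f,\Pi,p)$ with $p$ a singular point of $f|_\Pi$ form a smooth variety. It maps birationally onto the reduced hypersurface $\Delta(f|_\Pi)=0$.

Choose $\Omega$ so that its members have smooth zero sets in $\mathbb C^n$, the triples are smooth over $\Omega$, and the birational map is an isomorphism away from a set of codimension two among the planes, for each $f\in\Omega$. A dimension count shows that the intersection avoids that set. Generic smoothness, applied to the $b$-fold fibre product over $\Omega$, shows that it is reduced. This proves the claim.

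By the Khovanskii–Teissier inequalities [La, §1.6], the number (3) is at least the geometric mean of the numbers $\gamma_{I_i}^b\alpha^{\dim U-1-b}$. So we may assume that every type is $\{1,\dots,k\}$. Write
$$f=\sum_{J\in\{0,\dots,w\}^k}\zeta^Jf_J(y),\qquad y=(\zeta_{k+1},\dots,\zeta_n).$$
Each $f_J$ ranges over a space of dimension $l+1$. The plane $y=y_i$ imposes the equation $\Delta\big((f_J(y_i))_J\big)=0$.

The function $\psi(J)=\sum J_i^2+\sum_{i<j}(J_i-J_j)^2$ induces the standard unimodular triangulation of $[0,w]^k$. Each of the $K$ interior lattice points lies in $(k+1)!$ maximal simplices.

By [GKZ, Ch. 10, Theorems 1.2 and 1.4], the $\psi$-initial term of the principal determinant is a monomial in which $v_J$ has exponent the number of maximal simplices at $J$. Moreover, the principal determinant is $\Delta$ times factors attached to proper faces, and these involve no interior variable. Therefore, for a suitable integer $s$,
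$$t^{-s}\Delta\big((t^{\psi(J)}v_J)_J\big)=\mathrm{const}\cdot\prod v_J^{\eta_J}+O(t),$$
where the constant is nonzero and $\eta_J=(k+1)!$ for interior $J$.

Let $A_0$ be defined by $f_J=1$ for boundary $J$, and by one general inhomogeneous linear equation on each interior $f_J$. Its dimension is $b$. Distribute general points $y_1,\dots,y_b$ among the interior indices, $l$ to each. There is a unique $f\in A_0$ such that each $f_J$ vanishes at the points assigned to it, and $f_J$ vanishes at no other $y_i$.

This $f$ is an isolated solution, of multiplicity $((k+1)!)^b$, of the equations $\prod_Jf_J(y_i)^{\eta_J}=0$. The $b!/(l!)^K$ distributions give distinct $f$. So for small $t\ne0$ the original equations have at least $B$ isolated solutions, with multiplicity, on the image of $A_0$ under $f_J\mapsto t^{\psi(J)}f_J$.

These solutions lie outside the base locus, since $\prod f_J(y_0)^{\eta_J}\ne0$ for a further general point $y_0$. As the classes in (3) are base point free, (3) is at least $B$ [F, §12.2]. $\square$

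Fix positive integers $m_1,\dots,m_n$. A *shape* is a $q$-tuple of polynomials
$$g_t=\prod_{j=1}^n\prod_{a=1}^{m_j}(\zeta_j-c_{tja}),\qquad t=1,\dots,q.$$
For distinct constants, its zero set consists of $q!\,\Sigma_q(m_1,\dots,m_n)$ planes. Here $\Sigma_q$ is the elementary symmetric function.

**2.2 Lemma.** *Fix finitely many general shapes and a general $A$. For any $b$ distinct shapes among them, (1) has at least $\big(q!\,\Sigma_q(m_1,\dots,m_n)\big)^bB$ regular solutions.*

**Proof.** Choose one plane from each shape and apply (2.1). The points $p_i$ depend only on $A$ and on the constants defining the chosen planes. The other constants are general, so no other linear factor of the $i$th shape vanishes at $p_i$. Thus the solutions are regular for the shapes, and different choices of planes give different solutions. $\square$

## 3. Interpolation on a lattice

A *cube* in $X$ is a set $\{|\mathrm{Re}\,z_j|,|\mathrm{Im}\,z_j|<\rho\}$ in holomorphic coordinates defined near its closure. Fix finitely many cubes $Q$ with disjoint closures, and smaller concentric cubes $Q'\Subset Q$. For small $\tau>0$, the *sites* are the points of the $Q'$ with coordinates in $\tau\mathbb Z[i]^n$.

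Let $\mathcal L$ be a line bundle with a smooth metric of positive curvature. Assume that on each $\overline Q$ it has a frame of norm $e^{-\varphi}$ such that
$$\varphi-\frac\pi2\sum\kappa_j|z_j|^2\quad\text{has positive definite real Hessian},\tag{4}$$
for some constants $\kappa_j>0$. Fix integers $w_j\ge0$. Both $\kappa_j$ and $w_j$ may depend on $Q$.

Let $\ell\to\infty$ and $\tau\to0$ in such a way that $\ell\tau^2$ stays bounded and $w_j+1\le\ell\tau^2\kappa_j$.

Fix $R\ge1$. For $s>0$ and a site $x$, let $B_x$ be the polydisc $z=x+s\tau\zeta$, $|\zeta_j|\le R$. We consider families $f=(f_x)$ of polynomials in $\zeta$, one for each site, of degree at most $w_j$ in $\zeta_j$. Put $\|f\|=\max_x\sup_{B_x}|f_x|$.

**3.1 Lemma.** *Let $\eta>0$. For every sufficiently small $s$, and all $\ell\ge\ell_0(s)$, there are frames $e_x$ of $\mathcal L^\ell$ on the $B_x$ and a linear map $\mathcal E$ from families to $H^0(X,\mathcal L^\ell)$ such that*
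$$\sup_{B_x}\big|\mathcal E(f)/e_x-f_x\big|\le\eta\|f\|\qquad\text{for every site }x.$$

**Proof.** Here $c,C$ are positive constants independent of $\ell$ and $s$. We assume $sR<1/2$.

Let $\sigma$ be the Weierstrass function of $\mathbb Z[i]$. The function $S(u)=|\sigma(u)|e^{-\pi|u|^2/2}$ is periodic and comparable to $\mathrm{dist}(u,\mathbb Z[i])$. By (4), the Hessian of
$$\varphi_\ell=\ell\varphi-\frac\pi2\sum(w_j+1)|z_j/\tau|^2$$
lies between $c\ell$ and $C\ell$.

For a site $x\in Q$, let $T_x$ be the holomorphic affine function whose real part is the first order Taylor polynomial of $\varphi_\ell$ at $x$. Put $u=(z-x)/\tau$. In the given frame, define on $Q$
$$e_x=e^{T_x}\prod_j\big(\sigma(z_j/\tau)/u_j\big)^{w_j+1},\qquad v_x=f_x(u/s)\,e_x.$$
These sections are holomorphic, and
$$|e_x|=e^{\mathrm{Re}\,T_x-\varphi_\ell}\prod_j\big(S(u_j)/|u_j|\big)^{w_j+1}.$$
Since $\ell\tau^2$ is bounded above and below, the first factor lies between $e^{-C|u|^2}$ and $e^{-c|u|^2}$. In particular, $|e_x|\ge c$ on $B_x$. Also,
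$$|v_x|\le C\|f\|\,e^{-c|u|^2}\prod_j\max(1,|u_j|/s)^{w_j}\big(S(u_j)/|u_j|\big)^{w_j+1}.$$

Evaluate this on $B_{x'}$ for another site $x'\in Q$. If $x_j'=x_j$, the $j$th factor is at most $C$. Otherwise $|u_j|\ge1/2$ and $S(u_j)\le Cs$, so the factor is at most $Cs$. Summing the Gaussian over the lattice gives
$$\sum_{x\ne x'}|v_x|\le Cs\|f\|\qquad\text{on }B_{x'}.$$

Let $\chi$ be a cutoff function supported in the cubes and equal to $1$ near the $\overline{Q'}$. Put $v=\chi\sum v_x$, each $v_x$ being taken on its own cube. On the support of $d\chi$ we have $|u|\ge c/\tau$. Hence $|\bar\partial v|\le C_se^{-c\ell}\|f\|$.

By Hörmander's estimate, the $L^2$-minimal solution of $\bar\partial v'=\bar\partial v$ satisfies a bound of the same form in $L^2$. It depends linearly on $f$ and is holomorphic within distance $\tau$ of each site, in each coordinate. The mean value inequality gives $|v'|\le C_s\tau^{-n}e^{-c\ell}\|f\|$ on $B_x$.

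Put $\mathcal E(f)=v-v'$. Take $s$ small and then $\ell$ large. $\square$

## 4. The lower bound

Let $\omega\in c_1(L)$ and $\theta\in c_1(M)$ be Kähler forms. Define a probability measure $\mu$ and a positive function $F$ by
$$\mu=\frac{\omega^n}{L^n},\qquad F\mu=\frac{\omega^k\wedge\theta^q}{L^kM^q}.$$
Note that $\int F\,d\mu=1$.

**4.1 Proposition.** *There is a constant $C$, depending only on $X,L,M$, such that for every nonempty open set $\Omega\subset X$,*
$$\liminf_{d\to\infty}\frac1N\log\frac{\nu_k}{D_k^N}\ \ge\ \int_\Omega\log F\,d\mu-C\,\mu(X\setminus\Omega).$$

For $\Omega=X$, the right side is minus the relative entropy of $\mu$ with respect to $F\mu$.

**Proof.** Fix small $\varepsilon,\delta>0$. We choose, in this order, the cubes, the integer $w$, the local models, the constants $R,\eta,s$, and finally $d$.

*The cubes.* Give $L$ and $M$ metrics with curvatures $\omega$ and $\theta$. At any point of $\Omega$ there are coordinates and frames in which the two potentials are
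$$\frac\pi2\sum|z_j|^2+O(|z|^3),\qquad\frac\pi2\sum\theta_j|z_j|^2+O(|z|^3),$$
with $\theta_j>0$. At that point $\omega^n=n!\,d\mathrm{vol}$, and $F$ takes the value
$$F_Q=\frac{k!\,q!\,\Sigma_q(\theta_1,\dots,\theta_n)}{n!}\cdot\frac{L^n}{L^kM^q}.$$

On a small cube $Q$ about the point, (4) holds for $L$ with $\kappa_j=1-\varepsilon$, and for $M$ with $\kappa_j=(1-\varepsilon)\theta_j$. We also require that $\omega^n$ and $F$ differ from $n!\,d\mathrm{vol}$ and $F_Q$ by factors within $1\pm\varepsilon$.

By Vitali's theorem, finitely many such cubes in $\Omega$, with disjoint closures, cover all but a fraction $\varepsilon$ of $\mu(\Omega)$. Choose each $Q'$ to contain all but a fraction $\varepsilon$ of the volume of $Q$.

Take $w$ large, and let $b,B$ be as in §2. Put
$$\tau^2=\frac{w+1}{(1-\varepsilon)d},\qquad m=\lceil\delta d\rceil,\qquad m_j=\lfloor\delta w\theta_j\rfloor-1.$$
Then (3.1) applies, with the same sites, to $L^d$ with degrees $(w,\dots,w)$ and to $M^m$ with degrees $(m_1,\dots,m_n)$.

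Let $H_Q$ be the number of sites in $Q$, and let $H=\sum H_Q$. For large $w$ and $d$, counting lattice points gives
$$bH_Q=(1+O(\varepsilon))\,\mu(Q)N,\qquad H=(1+O(\varepsilon))\,\mu(\Omega)\frac{L^nd^n}{n!\,w^n}.$$

*The conditions.* For each cube fix $b^2$ general shapes, labelled $1,\dots,b^2$. Fix also a general $A\subset U$; it does not contain $0$. Lemma (2.2) provides a finite list of local systems and of regular solutions to them. Choose $R$ so that all their points $p_i$ satisfy $|\zeta_j|<R-1$.

An *assignment* is a map from $\{1,\dots,bH\}$ to the sites with all fibres of size $b$. Give each index $i$ a label in $\{1,\dots,b^2\}$. Call an assignment *good* if the labels in each fibre are distinct.

For independent uniform labels, a given assignment is good with probability at least $2^{-H}$. So we can fix labels for which the number of good assignments is at least
$$2^{-H}\frac{(bH)!}{(b!)^H}\ \ge\ H^{bH}(2eb)^{-H}.$$

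For each index $i$, place at every site the shape bearing the label of $i$. Apply (3.1) to its $q$ components. We obtain $q$ sections of $M^m$. Lift them to forms on $\mathbb P^r$ and perturb slightly, so that they define a complete intersection $\Gamma_i$.

For $\eta<1$ the map $\mathcal E$ for $L^d$ is injective. Hence $\mathcal E(A^H)$ is an affine chart of a linear subspace of $\mathbf P$ of dimension $bH$.

*The solutions.* Fix a good assignment. Consider (1) for $\mathcal E(A^H)$ and the $\Gamma_i$, with each $p_i$ in the polydisc of its assigned site. In the coordinates $\zeta$ and the frames of (3.1), it reads
$$\Psi_0+\Psi_1=0,$$
where $\Psi_0$ is a product of local systems, one for each site.

Use the maximum norm over sites, and consider a product of listed solutions. Our list is finite. So there are $\rho,C_0>0$, independent of $H$, with the following properties.

- The inverse of $d\Psi_0$ at the solution has norm at most $C_0$.
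- On the ball of radius $\rho$ about the solution, $d\Psi_0$ varies by at most $1/(4C_0)$, and the points $p_i$ satisfy $|\zeta_j|<R-1$.
- The balls about distinct solutions are disjoint.

On such a ball, (3.1) and Cauchy's estimates bound $\Psi_1$ and $d\Psi_1$ by $C_1\eta$, with $C_1$ independent of $H$. For small $\rho$ and then small $\eta$, the contraction principle gives a regular solution in each ball.

Different assignments give different solutions, since the points $p_i$ determine the assignment. By (1.3) and (2.2),
$$\beta_\Gamma^{bH}\alpha^{N-bH}\ \ge\ \prod_Q\Big[(2eb)^{-1/b}\,H\,q!\,\Sigma_q(m_1,\dots,m_n)\,B^{1/b}\Big]^{bH_Q}.$$

*The count.* For large $w$ and $d$, (2) shows that the bracket equals
$$(1+O(\varepsilon))\,\mu(\Omega)\,\frac{L^nd^n}{n!}\,(k+1)!\,q!\,\delta^q\,\Sigma_q(\theta_1,\dots,\theta_n)=(1+O(\varepsilon))\,\mu(\Omega)\,m^qD_kF_Q.$$
Applying (1.2), we obtain
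$$\frac{\nu_k}{D_k^N}\ \ge\ c^{N-bH}(1+C\delta)^{-bH}\prod_Q\big[(1-O(\varepsilon))\,\mu(\Omega)F_Q\big]^{bH_Q}.$$

Take logarithms and divide by $N$. Let $d\to\infty$, and then $\varepsilon,\delta\to0$. The lower limit is at least
$$\int_\Omega\log F\,d\mu+\mu(\Omega)\log\mu(\Omega)+\mu(X\setminus\Omega)\log c.$$
Finally, $x\log x\ge x-1$. $\square$

## 5. A torus action

**5.1 Proposition.** *If $(*)$ fails for some $V$, then $\limsup\nu_k^{1/N}/D_k<1$.*

**Proof.** Let $\mathcal I=(I_V,t)$ be the ideal of $V\times\{0\}$ in $X\times\mathbb P^1$. Fix a very general $k$-section $Y$.

For $S=X$ or $S=Y$, of dimension $j$, blow up $S\times\mathbb P^1$ along $\mathcal I$. Let $E$ be the exceptional divisor and $\Phi$ the fibre class over $\mathbb P^1$. The class $d_0L+\Phi-E$ is base point free for some $d_0$. For rational $0<\kappa<1/d_0$, put
$$\rho_S(\kappa)=1-\frac{(L+\kappa\Phi-\kappa E)^{j+1}}{(j+1)\,\kappa\,(L^j\cdot S)}.$$
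The centre has codimension $p+1$, and the leading term of its Segre class is $[V\cap S]$. Therefore
$$\rho_S(\kappa)=\frac{\kappa^p}{p+1}\binom jp\frac{L^{j-p}\cdot(V\cap S)}{L^j\cdot S}+O(\kappa^{p+1}).\tag{5}$$
Since $(*)$ fails, we may fix $\kappa$ and $0<\gamma<1$ with $\rho_Y>\rho_X+\gamma$.

*The weights.* Put $\ell=\lfloor\kappa d\rfloor$. Choose a basis $s_0,\dots,s_N$ of $H^0(X,dL)$ adapted to the subspaces $H^0(dL\otimes I_V^a)$, $0\le a\le\ell$. Give $s_i$ the weight $\lambda_i=\ell-a$, where $a$ is maximal such that the $a$th subspace contains $s_i$.

The sections of $(dL\boxtimes\mathcal O(\ell))\otimes\mathcal I^\ell$ are exactly the expressions
$$f_t=\sum t^{\lambda_i}h_i(t)s_i,\qquad\deg h_i\le\ell-\lambda_i.$$
Their space has dimension $\sum(\ell+1-\lambda_i)$. Asymptotic Riemann–Roch for nef classes on the blowup [La, §1.4] shows that the mean $\bar\lambda$ of the weights satisfies
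$$\bar\lambda/\ell\to\rho_X.\tag{6}$$

Let $\Delta_Y$ be the form of degree $D_k$ expressing tangency to $Y$. Let $v$ be the least weight of a monomial in it, the $i$th coordinate having weight $\lambda_i$. We claim that
$$v\ge(\rho_Y-o(1))\,\ell D_k.\tag{7}$$

Take $f_t$ general. Then $\Delta_Y(f_t)$ has degree $\ell D_k$ and vanishes to order $v$ at $t=0$. Evaluation at any $t\ne0$, including $t=\infty$, is onto $H^0(X,dL)$. So the other zeros are simple, and each gives exactly one point $(y,t)$ at which $f_t|_Y$ is singular.

Choose $d_1,d_2$ such that $d_1L$ and $T_Y\otimes L^{d_2}$ are globally generated. For $s\in H^0(Y,d_1L)$, the expression $d_1s\,\partial f_t-d\,f_t\,\partial s$ is a section of $\Omega_Y\otimes L^{d+d_1}$. Contract these sections with the sections of $T_Y\otimes L^{d_2}$, and adjoin the products $f_t\cdot H^0(Y,(d_1+d_2)L)$.

All the resulting sections lie in $\mathcal I^{\ell-1}$. Away from $t=0$, their common zeros are the $\ell D_k-v$ points above. These points are thus isolated base points of a subsystem of the base point free class
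$$(d+d_1+d_2)L+\ell\Phi-(\ell-1)E.$$
Their number is at most the top self-intersection of this class, which is $(1-\rho_Y+o(1))\ell D_k$. This proves (7).

*The volume.* For large $d$, (6) and (7) give $v/D_k\ge\lambda^*:=\bar\lambda+\gamma\ell$. As $Y$ is very general, the same bound holds for general $k$-sections.

By §1(a), the $\nu_k$ solutions are isolated and lie in the coordinate torus of $\mathbf P$. Bernstein's theorem [B] bounds their number by the normalized volume of any polytope containing the Newton polytopes. Thus
$$\nu_k/D_k^N\le\mathrm{Prob}\Big(\sum\lambda_ix_i\ge\lambda^*\Big),$$
with $x$ uniform on the standard $N$-simplex.

Write $x_i=\xi_i/\sum\xi_j$ with independent standard exponential variables $\xi_i$. The numbers $u_i=(\lambda_i-\lambda^*)/\ell$ lie in $[-1,1]$ and have mean $-\gamma$. By Markov's inequality,
$$\mathrm{Prob}\Big(\sum u_i\xi_i\ge0\Big)\le\prod(1-\gamma u_i/2)^{-1}\le e^{-\gamma^2(N+1)/4}.\qquad\square$$

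## 6. Proof of the theorem

We use the following case of [DP, Theorem 1.1]. *Let $\theta\in c_1(M)$ be Kähler, and let $a,a'>0$ satisfy $L^n=a\,L^kM^q+a'M^n$. Suppose that*
$$\binom npL^{n-p}\cdot V>a\binom kpL^{k-p}M^q\cdot V$$
*for every subvariety $V$ of codimension $p$, $1\le p\le k$. Then there is a Kähler form $\omega\in c_1(L)$ with*
$$\omega^n=a\,\omega^k\wedge\theta^q+a'\theta^n.$$

Assume $(*)$, and let $0<t<1/2$. The hypothesis holds with
$$a=(1-t)\frac{L^n}{L^kM^q},\qquad a'=t\,\frac{L^n}{M^n}.$$
The resulting $\omega$ satisfies $F\le1/(1-t)$.

Put $\Omega=\{F>1-\sqrt t\}$. Since $\int F\,d\mu=1$, we have $\mu(X\setminus\Omega)\le2\sqrt t$. By (4.1),
$$\liminf\frac1N\log\frac{\nu_k}{D_k^N}\ge\log(1-\sqrt t)-2C\sqrt t.$$
Let $t\to0$. As $\nu_k\le D_k^N$, the limit in the theorem is $1$. The converse is (5.1). $\square$

For the corollary no differential equation is needed. If $L$ is proportional to $M$, take $\omega$ proportional to $\theta$. If $X$ is homogeneous, take both forms invariant under a transitive compact connected group. In either case $F=1$, so (4.1) gives $\nu_k^{1/N}/D_k\to1$ for all $k\ge1$. Also $\nu_0=D_0^N$.

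The $\beta_k$ are nef, so the Khovanskii–Teissier inequalities give
$$\nu(a_0,\dots,a_{n-1})=\prod\beta_k^{a_k}\ \ge\ \prod\nu_k^{a_k/N}.$$
The corollary follows. $\square$

## 7. Final remarks

**7.1** (i) Let $\Gamma\subsetneq\mathbb P^n$ be any smooth variety. Then $\beta_\Gamma$ is a nonnegative combination of the $\beta_k$. So the corollary extends to hypersurfaces touching $N$ general translates of $\Gamma$. For instance, the number of smooth plane curves of degree $d$ touching $N=d(d+3)/2$ general conics is $(4d-2)^Ne^{-o(N)}$. For $d=2$, the number $(4d-2)^N$ is Steiner's $7776$.

(ii) Condition $(*)$ can fail. Let $X$ be the plane blown up at a point, and take $M=2H-E$ and $L=aH-bE$ with $a>b>0$. We are then counting plane curves of degree $ad$, with a given point of multiplicity $bd$, that touch general conics through that point.

It suffices to test $(*)$ on $H-E$ and $E$. It always holds on the first, and on the second it reads $a^2-4ab+b^2\le0$. So Bézout's number has the right exponential order exactly when $a/b<2+\sqrt3$.

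(iii) The numbers of smooth conics, cubics and quartics touching $N$ general lines are $1$, $33616$ and $23011191144$. The corresponding values of $\nu_1^{1/N}/D_1$ are $0.5$, about $0.80$, and about $0.92$.

(iv) Two finer questions are not settled here. The first is whether $\nu_k/D_k^N$ itself tends to $1$ for $\mathbb P^n$; our estimate allows a factor $e^{-o(N)}$. The second is whether, when $(*)$ fails, the exponential rate equals the supremum of $\int_X\log F\,d\mu$ over all $\omega$ and $\theta$. Proposition (4.1) gives one inequality.
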